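\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{myclaim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cK}{{\cal K}}

\title{Induced non-shortest paths in matrix multiplication time:\\ Nested neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{$uv$-trail} is an induced path between two vertices $u$ and $v$ that is not a shortest path.
We give a deterministic algorithm which, on any $n$-vertex graph, outputs a $uv$-trail or correctly reports that there is none, in $\Oh(n^{\omega+\epsilon})$ time for every fixed $\epsilon>0$.
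Here $\omega$ is the matrix multiplication exponent.
The previous bounds were $\Oh(n^{18})$, by Berger, Seymour and Spirkl, and $\tilde{\Oh}(n^{2\omega})$, by Chiu and Lu.

Nogler, Totschnig and Vassilevska Williams recently proved that the problem is at least as hard as triangle detection.
They left its exact complexity open, and suspected that it may exceed $n^{\omega}$.
Our result closes this gap: the exponent is $\omega$ unless triangles can be detected faster than matrices can be multiplied.

The proof studies the connected components that remain once the closed neighbourhood of a shortest path from $u$ is removed, in the manner of Ducoffe's diameter algorithm for graphs with few extremities.
There may be exponentially many such components.
We show that, as long as no trail appears, any two of them that touch have nested neighbourhoods in the next distance layer, so that linearly many neighbourhoods per layer are enough.
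As an application, we decide in $\Oh(mn^{\omega+\epsilon})$ time whether all the holes of an $m$-edge graph have the same length.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite, undirected, simple and connected, with $n$ vertices and $m$ edges.
A path is \emph{induced} if no edge joins two nonconsecutive vertices of it.
Every shortest path is induced.
Given two distinct vertices $u$ and $v$, a \emph{$uv$-trail} is an induced $uv$-path that is not a shortest $uv$-path.
So there is no $uv$-trail exactly when all induced $uv$-paths have the same length.
We write $\omega$ for the exponent of square matrix multiplication, and $\epsilon$ for an arbitrary fixed positive real.

Most questions about induced paths with prescribed ends are intractable.
For instance, it is NP-complete to decide whether some induced $uv$-path has odd length, or passes through a given vertex~\cite{Bie91}.
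Asking for a trail is one of the few such questions with a polynomial-time answer.
When $u$ and $v$ are at distance two, it amounts to testing whether they form a \emph{two-pair}, a classical notion in the study of perfect graphs.
The general case is used to recognize the graphs in which all holes have the same length~\cite{CHP+24}.
In this paper, we determine how fast trails can be found.

\paragraph*{Related work.}
The first polynomial-time algorithm is due to Berger, Seymour and Spirkl~\cite{BSS21}, and it takes $\Oh(n^{18})$ time.
They reduce the problem to graphs in which every vertex is on a shortest $uv$-path, and then they guess a bounded number of vertices of a shortest trail.
Chiu and Lu~\cite{ChL22} brought the cost down to that of polylogarithmically many products of $n^2\times n^2$ Boolean matrices, that is, $\tilde{\Oh}(n^{2\omega})$.
The dimension $n^2$ comes from following two parallel portions of the trail at the same time.
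This bound is at least $n^4$, whatever the value of $\omega$.

Kratsch and Spinrad~\cite{KrS06} studied several problems about the components left by removing a closed neighbourhood, among them two-pairs, extremities and asteroidal triples.
Nogler, Totschnig and Vassilevska Williams~\cite{NTV26} recently solved all of these in $\tilde{\Oh}(n^{\omega})$ time.
They also considered trails, as a generalization of two-pairs, and they proved the lower bound recalled below.
They left the fine-grained complexity of trails as an open problem, with the suspicion that it may be strictly above $n^{\omega}$.
To the best of our knowledge, the bound of Chiu and Lu had not been improved.

\paragraph*{Contributions.}
We show that matrix multiplication time is enough.

\begin{theorem}\label{thm:main}
Given a graph $G$ and two distinct vertices $u$ and $v$, we can output a $uv$-trail, or correctly report that there is none, in deterministic $\Oh(n^{\omega+\epsilon})$ time.
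If the schoolbook algorithm is used for all matrix products, then the runtime is $\tilde{\Oh}(n^3)$.
\end{theorem}

Our starting point is the method by which Ducoffe~\cite{Duc22} computes the diameter of graphs with few pairwise nonadjacent extremities.
He grows shortest paths from a root and explores what lies outside of their closed neighbourhood.
The candidates found there are compared through their neighbourhoods, the dominated ones are discarded, and a combinatorial bound on the number of survivors gives the runtime.
We apply the same scheme to trails.
The objects being counted are different, and so we need our own structural lemmas; in particular, we use neither LexBFS nor modular decomposition.

Here is an outline.
Split the graph into layers by distance from $u$, and keep the layers up to the $i$th.
Remove the closed neighbourhood of a shortest path from $u$ to layer $i-1$.
We call the remaining components that meet layer $i$ \emph{cells}, and the neighbourhood of a cell in layer $i+1$ its \emph{value}.
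The absence of trails is equivalent to a domination property: every vertex of layer $i$ on the border of a cell is adjacent to the whole value of this cell.
This cannot be checked directly, since there may be exponentially many shortest paths.
Our main structural result is that, until a trail appears, two cells that touch have nested values, even if they come from different shortest paths.
It has two consequences.
First, all the shortest paths with a common end can be processed together.
Second, the quadratically many components obtained in this way have only linearly many distinct values.

There remains an algorithmic difficulty.
Testing the domination property for one layer requires the values, whereas computing the values quickly relies on this very property.
We compute candidate values as if the property held, and then we certify them with an integer identity that costs a constant number of matrix products.
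If the certification fails, then there is a trail.

\paragraph*{Matching (conditional) lower bounds.}
The following is proved in~\cite{NTV26}, for every fixed $k\geq 3$.
If one can decide in time $T=\Omega(n^2)$ whether there is a trail between two given vertices at distance $k$, then one can detect a triangle in an $n$-vertex graph in $\Oh(T)$ time.
Hence the exponent in Theorem~\ref{thm:main} is optimal under the hypothesis that triangle detection requires $n^{\omega-o(1)}$ time.
In the same way, by~\cite{VaW18}, the cubic bound is optimal for combinatorial algorithms, up to $n^{o(1)}$ factors, unless Boolean matrix multiplication has a truly subcubic combinatorial algorithm.

\paragraph*{Application to holes.}
A \emph{hole} is an induced cycle of length at least four.
Cook et al.~\cite{CHP+24} gave a polynomial-time algorithm that decides whether all the holes of a graph have the same length, and Chiu and Lu~\cite{ChL22} improved the runtime to $\tilde{\Oh}(n^{2\omega+3})$.
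We obtain $\Oh(mn^{\omega+\epsilon})$; see Corollary~\ref{cor:holes}.

\paragraph*{Organization of the paper.}
Sec.~\ref{sec:prelim} fixes the notation and recalls two known tools.
The structure of cells is established in Sec.~\ref{sec:cells}.
Sec.~\ref{sec:framework} explains how values are computed and certified.
Theorem~\ref{thm:main} is proved in Sec.~\ref{sec:alg}, and the application to holes in Sec.~\ref{sec:holes}.
Some open questions are listed in Sec.~\ref{sec:ccl}.

\section{Preliminaries}\label{sec:prelim}

For a vertex set $S$, let $N[S]$ consist of $S$ and all the neighbours of its vertices, and let $N(S)=N[S]\setminus S$.
Paths and connected components are identified with their vertex sets.
Two vertex sets \emph{touch} if they intersect or if some edge joins them.

\paragraph*{Layers.}
The vertex $u$ is fixed throughout.
The \emph{layer} $L_i$ is the set of vertices at distance $i$ from $u$.
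Let $n_i=|L_i|$ and $L_{\leq i}=L_0\cup\dots\cup L_i$.
For $x\in L_i$, let $N^-(x)$ and $N^+(x)$ be its sets of neighbours in $L_{i-1}$ and in $L_{i+1}$, respectively.
A path is \emph{monotone} if each of its vertices is one layer above the previous one.
The monotone paths that start from $u$ are exactly the shortest paths that start from $u$.

\paragraph*{Matrix products.}
Two $\nu\times\nu$ matrices with Boolean or $\Oh(\log\nu)$-bit integer entries can be multiplied in $\Oh(\nu^{\omega+\epsilon})$ time.
In particular, given two families of $\Oh(\nu)$ subsets of a $\nu$-element set, we can find within this time all inclusions between their members.
We also use the following theorem.

\begin{lemma}[\cite{NTV26}]\label{lem:batch}
Given a graph with at most $\nu$ vertices and at most $\nu$ subsets of its vertex set, the connected components of all the subgraphs induced by these subsets can be computed deterministically in the time of one product of $\nu\times\nu$ Boolean matrices, up to polylogarithmic factors.
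\end{lemma}

\paragraph*{Straight graphs.}
A graph is \emph{straight} if each of its vertices is on a shortest $uv$-path.
The next reduction is due to Berger, Seymour and Spirkl~\cite{BSS21}; see also~\cite{ChL22}.
We include a proof in order to make its cost explicit.

\begin{lemma}\label{lem:straight}
In $\Oh(n^{\omega+\epsilon})$ time, we can compute either a $uv$-trail of $G$, or a straight graph $H$ with at most $n$ vertices that has a $uv$-trail if and only if $G$ has one.
In the latter case, a trail of $H$ can be turned into a trail of $G$ in $\Oh(n^2)$ time.
\end{lemma}
\begin{proof}
Let $I$ be the set of vertices on shortest $uv$-paths.
Call $x,y\in I$ \emph{linked} if $x,y\in N(K)$ for some component $K$ of $G-I$.
One matrix product gives all the linked pairs.

Suppose first that $N(K)$ contains nonadjacent vertices in distinct layers, for some component $K$.
Then there are nonadjacent $x,y\in N(K)$ such that $x$ is in the lowest layer met by $N(K)$ and $y$ is in the highest one.
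Indeed, if these layers are consecutive then the given pair will do, and otherwise any choice will do.
Concatenate a shortest $ux$-path, a shortest $xy$-path with interior in $K$, and a shortest $yv$-path.
The result is induced, by the choice of $x$ and $y$.
It leaves $I$, and so it is a trail.

Otherwise, let $H$ be obtained from $G[I]$ by joining all linked pairs.
Every new edge lies within a layer.
Thus $H$ is straight, and it has the same shortest $uv$-paths as $G$.
If $P$ is a trail of $G$, then $P\cap I$ is connected in $H$.
An induced $uv$-path of $H[P\cap I]$ cannot be a shortest path, as it would then be a path of $G[P]$, hence equal to $P$.
Conversely, let $P'$ be a trail of $H$.
Add to $P'$ all the components of $G-I$, and let $P$ be a shortest $uv$-path in the subgraph of $G$ induced by this set.
It exists because each new edge of $P'$ can be replaced by a path through some component.
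If $P$ were a shortest path of $G$, then it would lie in $I$, hence in $H[P']$, and it would equal $P'$.
So $P$ is a trail of $G$.
\end{proof}

\section{Properties of cells}\label{sec:cells}

In this section and in the next one, $G$ is any connected graph with a root $u$; it need not be straight.
Sec.~\ref{sec:hubs} reformulates the problem in terms of cells.
Sec.~\ref{sec:clusters} describes the cells of one level from the values of the previous level.
The nesting of values is proved in Sec.~\ref{sec:nested}, and their number is bounded in Sec.~\ref{sec:count}.

\subsection{Relationships with trails}\label{sec:hubs}

\begin{definition}\label{def:clean}
An \emph{$i$-detour} is an induced path from $u$ to a vertex of $L_{i+1}$ that is not monotone, and whose other vertices are all in $L_{\leq i}$.
The graph is \emph{$i$-clean} if it has no $k$-detour with $k\leq i$.
\end{definition}

Every graph is $1$-clean.
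In a straight graph where $v\in L_D$, every $uv$-trail is a $(D-1)$-detour, and every detour extends to a $uv$-trail by appending a monotone path to $v$.
So a straight graph has no $uv$-trail if and only if it is $(D-1)$-clean.

\begin{definition}\label{def:cell}
Let $i\geq 1$.
An \emph{$i$-probe} is a monotone path $A$ from $u$ to a vertex of $L_{i-1}$.
A \emph{cell of $A$}, also called an \emph{$i$-cell}, is a connected component $K$ of $G[L_{\leq i}]-N[A]$ that meets $L_i$.
Its \emph{value} is $f(K)=\bigcup_{z\in K\cap L_i}N^+(z)$.
\end{definition}

There are no $1$-cells.
If an $i$-probe ends at $a$, then its cells partition $L_i\setminus N^+(a)$.

\begin{lemma}\label{lem:hub}
Let $G$ be $(i-1)$-clean.
Then $G$ is $i$-clean if and only if the following holds:
\begin{quote}
$(H_i)$ \quad for every $i$-cell $K$ and every $s\in N(K)\cap L_i$, we have $f(K)\subseteq N^+(s)$.
\end{quote}
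\end{lemma}
\begin{proof}
Let $K$ be a cell of a probe $A$ that ends at $a$, and let $s\in N(K)\cap L_i$.
Then $s\in N^+(a)$.
If there is a vertex $q\in f(K)\setminus N^+(s)$, then append to $A$ a shortest $sq$-path with interior in $K$.
The result is induced, and its length is at least $i+2$.
So it is an $i$-detour.

Conversely, let $P$ be an $i$-detour that ends at $q$.
Let $s$ be its first vertex in $L_i$, and let $A$ be the part of $P$ before $s$.
Since $G$ is $(i-1)$-clean, $A$ is an $i$-probe.
Since $P$ is not monotone, its part strictly between $s$ and $q$ is nonempty.
This part avoids $N[A]$ and ends in $L_i$, so it lies in a cell $K$ of $A$.
Then $s\in N(K)\cap L_i$ and $q\in f(K)\setminus N^+(s)$.
\end{proof}

\subsection{Cells and clusters}\label{sec:clusters}

For $i\geq 2$, we summarize the layers below $L_i$ in an auxiliary graph $\Gamma_i$.
It is obtained from $G[L_i]$ by adding one node for each distinct value $F$ of an $(i-1)$-cell, adjacent to exactly the vertices of $F\subseteq L_i$.
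We call the added nodes \emph{value nodes}.
They are pairwise nonadjacent.
For a set $X$ of nodes of $\Gamma_i$, we write $f(X)=\bigcup_{z\in X\cap L_i}N^+(z)$.

\begin{definition}\label{def:cluster}
Let $a\in L_{i-1}$, and let $\cS$ be a nonempty set of $i$-probes that end at $a$.
Let $\cV(\cS)$ be the set of the values of all the cells of the $(i-1)$-probes $A-a$, for $A\in\cS$.
A pair $(\cS,\cA)$ is a \emph{cover at $a$} if $\cA\subseteq\cV(\cS)$ and every member of $\cV(\cS)$ is contained in a member of $\cA$.
A \emph{cluster} of this cover is a connected component $X$ of $\Gamma_i[(L_i\setminus N^+(a))\cup\cA]$ that meets $L_i$.
Its \emph{value} is $f(X)$.
\end{definition}

Two kinds of covers will be used.
In the proofs, $\cS$ may consist of a single probe.
In the algorithm, $\cS$ consists of all the probes that end at $a$.

\begin{lemma}\label{lem:cell-cluster}
Let $G$ be $(i-1)$-clean, let $(\cS,\cA)$ be a cover at $a$, and let $K$ be a cell of some $A\in\cS$.
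\begin{enumerate}
\item Every component of $G[K\setminus L_i]$ is a cell of $A-a$.
\item Some cluster $X$ contains $K\cap L_i$, and every vertex of $N(K)\cap L_i$ has a neighbour in $X$.
\item If $\cS=\{A\}$ and $\cA=\cV(\cS)$, then $X$ consists of $K\cap L_i$ and of the values of the components of $G[K\setminus L_i]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be a cell of $A-a$ with $f(Q)\not\subseteq N^+(a)$.
By $(H_{i-1})$, the vertex $a$ has no neighbour in $Q$.
Moreover $a\notin Q$, since $a\in N[A-a]$.
Thus $Q$ avoids $N[A]$, and it lies in the same cell of $A$ as all the vertices of $f(Q)\setminus N^+(a)$.

Every component of $G[K\setminus L_i]$ has a neighbour in $K\cap L_i$.
So it is contained in a cell $Q$ as above, and then it equals $Q$.
This proves the first item.
Replace each of these components by a member of $\cA$ that contains its value.
Together with $K\cap L_i$, these nodes induce a connected subgraph of $\Gamma_i$, which proves the second item.
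For the third item, let a value $f(Q)\in\cV(\{A\})$ be adjacent to a vertex of $K\cap L_i$.
By the first paragraph, $Q$ is a component of $G[K\setminus L_i]$ and $f(Q)\setminus N^+(a)\subseteq K$.
Hence the connected subgraph just described is a whole cluster.
\end{proof}

In the situation of the third item, we call $X$ the \emph{trace} of $K$.

\subsection{Nested values}\label{sec:nested}

We say that \emph{level $i$ is nested} if any two $i$-cells that touch have values comparable for inclusion.
The two cells may belong to different probes.
Level $1$ is trivially nested.

Let $q\in L_{i+1}$.
A \emph{route to $q$} is an induced path $(x_0,\dots,x_r)$ of $\Gamma_i$, with $r\geq 1$, such that $x_0,x_r\in L_i$ and $x_r$ is the only neighbour of $q$ on the path.
The value nodes of a route may come from many different probes.
The next lemma, which is the key to our results, shows that only the last one matters.

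\begin{lemma}\label{lem:route}
Let $G$ be $(i-1)$-clean, with level $i-1$ nested.
Let $(x_0,\dots,x_r)$ be a route to $q$, and let $d=x_r$.
Let $A$ be an $i$-probe whose end $a$ is nonadjacent to $d$.
If $x_{r-1}$ is a value node, then assume that $A-a$ has a cell $Q$ with
\[
\{x_{r-2},d\}\subseteq f(Q)\subseteq x_{r-1}.
\]
If $x_0$ and $d$ are not in a common cell of $A$, then there is an $i$-detour that ends at $q$.
It can be computed in $\Oh(n^2)$ time from $A$, $q$ and the route.
\end{lemma}
\begin{proof}
There are two cases.

\smallskip
\noindent
\emph{Case $x_{r-1}\in L_i$.}
Let $j\leq r-1$ be the least index such that $x_j,\dots,x_r\in L_i$.
We claim that some $y\in L_{i-1}$ is adjacent to one of $x_j,\dots,x_{r-1}$, but not to $d$.
If $j=0$, then we can take $y=a$, for otherwise the whole route would be in a cell of $A$.
If $j>0$, then $x_{j-1}$ is a value that contains $x_j$.
It does not contain $d$, because the route is induced.
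So some neighbour of $x_j$ in $L_{i-1}$ is nonadjacent to $d$, and the claim holds.

Let $x_l$ be the last neighbour of $y$ among $x_j,\dots,x_{r-1}$.
A monotone path from $u$ to $y$, followed by $x_l,\dots,x_r,q$, is an $i$-detour.

\smallskip
\noindent
\emph{Case $x_{r-1}$ is a value node.}
Let $B$ be the set of vertices of $L_{\leq i-1}$ that are outside of $N[Q]$ and nonadjacent to $d$.
Since $d\in f(Q)\setminus N^+(a)$, property $(H_{i-1})$ shows that $a$ has no neighbour in $Q$.
Therefore, $A\subseteq B$.

Let $x_j$ be any other value node of the route, and let $Q_j$ be an $(i-1)$-cell with this value.
We have $1\leq j\leq r-3$.
Since the route is induced, $d\notin x_j$ and $x_{j-1}\notin x_{r-1}$.
Hence $d\in f(Q)\setminus f(Q_j)$ and $x_{j-1}\in f(Q_j)\setminus f(Q)$.
As level $i-1$ is nested, $Q_j$ does not touch $Q$.
Thus $Q_j\subseteq B$.

Let $R$ be the set of vertices of $L_i$ on the route, and let $U=R\cup Q\cup\bigcup_j Q_j$.
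This is a connected subset of $L_{\leq i}$ that contains $x_0$ and $d$.
Since these two vertices are not in a common cell of $A$, the set $U$ touches $A$.
So $u$ and $q$ are connected in $G[B\cup Q\cup R\cup\{q\}]$.
Let $P$ be a shortest $uq$-path in this subgraph.
Note that $P$ can be computed without knowing the cells $Q_j$.

Suppose for the sake of contradiction that $P$ is monotone.
Then it ends with $y,d,q$ for some $y\in L_{i-1}$, and its part from $u$ to $y$ lies in $B\cup Q$.
We have $u\in B$, and $y\in Q$ because $y$ is adjacent to $d$.
But no edge joins $B$ to $Q$.
Hence $P$ is an $i$-detour.
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $G$ be $i$-clean, with $i\geq 2$.
Then level $i$ is nested.
Furthermore, the following hold for every cluster $X$ of a cover $(\cS,\cA)$ at a vertex $a\in L_{i-1}$.
\begin{enumerate}
\item If $s\in L_i\setminus X$ has a neighbour in $X$, then $f(X)\subseteq N^+(s)$.
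\item Let $X'$ be a cluster of any cover, at any vertex of $L_{i-1}$, such that $X$ and $X'$ touch in $\Gamma_i$ and $f(X')\not\subseteq f(X)$.
Then $X\cap L_i\subseteq X'$, or $f(X)\subseteq N^+(d)$ for some $d\in X'\cap L_i$.
\item $f(X)$ is the value of a cell of some probe in $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $i$, level $i-1$ is nested.
We start with a consequence of Lemma~\ref{lem:route}.

\begin{myclaim}\label{claim:route}
Let $(x_0,\dots,x_r)$ be a route with $x_r\in X$ and $x_{r-1}\in X\cup L_i$.
Then $x_0$ and $x_r$ are in a common cell of some probe in $\cS$.
In particular, $x_0\in X$.
\end{myclaim}

Indeed, $x_r$ is nonadjacent to $a$.
If $x_{r-1}\in L_i$, then take any $A\in\cS$.
Otherwise $x_{r-1}\in\cA$, and we take $A\in\cS$ such that $x_{r-1}$ is the value of a cell of $A-a$.
As there is no $i$-detour, Lemma~\ref{lem:route} puts $x_0$ and $x_r$ in a common cell of $A$.
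By Lemma~\ref{lem:cell-cluster}, they are in the same cluster. $\diamond$

\smallskip
\noindent
\emph{First item.}
Suppose that $q\in f(X)\setminus N^+(s)$.
A shortest path of $\Gamma_i[X\cup\{s\}]$ from $s$ to a neighbour of $q$ is a route to $q$.
Claim~\ref{claim:route} gives $s\in X$, a contradiction.

\smallskip
\noindent
\emph{Second item.}
Assume that no $d\in X'\cap L_i$ satisfies $f(X)\subseteq N^+(d)$.
Let $q\in f(X')\setminus f(X)$ and $z\in X\cap L_i$.
A shortest path of $\Gamma_i[X\cup X']$ from $z$ to a neighbour of $q$ is a route $(x_0,\dots,x_r)$, with $x_r\in X'\setminus X$.
By the first item and our assumption, $x_r$ has no neighbour in $X$.
So $x_{r-1}\in X'$.
Claim~\ref{claim:route}, applied to $X'$, gives $z\in X'$.

\smallskip
\noindent
\emph{Level $i$ is nested.}
Let $K$ and $K'$ be touching $i$-cells, with traces $X$ and $X'$.
Let $y\in K$ and $y'\in K'$ be equal or adjacent.
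If at least one of them is in $L_i$, then $X$ and $X'$ touch by Lemma~\ref{lem:cell-cluster}.
Otherwise, the components of $G[K\setminus L_i]$ and $G[K'\setminus L_i]$ that contain $y$ and $y'$ are touching $(i-1)$-cells.
Their values $F\in X$ and $F'\in X'$ are comparable, say $F\subseteq F'$.
The set $F$ contains a vertex of $K\cap L_i$, and this vertex is adjacent to $F'$.
So again $X$ and $X'$ touch.
Now, if $f(K')\not\subseteq f(K)$, then both outcomes of the second item imply $f(K)\subseteq f(K')$.

\smallskip
\noindent
\emph{Third item.}
Fix $z\in X\cap L_i$.
Every probe in $\cS$ has a cell that contains $z$.
The values of these cells are pairwise comparable, since level $i$ is nested.
They are contained in $f(X)$, by Lemma~\ref{lem:cell-cluster}.
It remains to see that each $q\in f(X)$ belongs to one of them, for then the largest one equals $f(X)$.
This is clear if $q\in N^+(z)$.
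Otherwise, apply Claim~\ref{claim:route} to a shortest path of $\Gamma_i[X]$ from $z$ to a neighbour of $q$.
\end{proof}

\subsection{Bounds on the number of values}\label{sec:count}

The second item of Lemma~\ref{lem:cluster} has a purely set-theoretic consequence.
Let $T$ be a nonempty finite set, and let a finite set $N^+(z)$ be given for each $z\in T$.
For a nonempty $K\subseteq T$, let $f(K)=\bigcup_{z\in K}N^+(z)$.
Fix a linear order of $T$ by nondecreasing $|N^+(z)|$.
The \emph{leader} $\ell(K)$ is the last element of $K$ in this order.
We call $K$ \emph{composite} if $f(K)\neq N^+(\ell(K))$.
Equivalently, $|f(K)|>|N^+(z)|$ for every $z\in K$.

\begin{definition}\label{def:tame}
A family $\cK$ of composite sets is \emph{tame} if, whenever $K,K'\in\cK$ intersect and $f(K')\not\subseteq f(K)$, we have $K\subseteq K'$ or $f(K)\subseteq N^+(d)$ for some $d\in K'$.
\end{definition}

The second outcome is impossible when $|f(K)|>|N^+(\ell(K'))|$.
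So, in a tame family,
\begin{equation}\label{eq:absorb}
K\cap K'\neq\emptyset,\quad f(K')\not\subseteq f(K),\quad |f(K)|>|N^+(\ell(K'))|
\qquad\Longrightarrow\qquad K\subseteq K'.
\end{equation}

\begin{lemma}\label{lem:count}
Let $\cK$ be tame.
\begin{enumerate}
\item If $K,K'\in\cK$ have the same leader and $|K'|\leq|K|$, then $f(K')\subseteq f(K)$.
\item There are at most $2|T|$ distinct pairs $(\ell(K),f(K))$ with $K\in\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, suppose that $f(K')\not\subseteq f(K)$.
Then $K\subseteq K'$ by~\eqref{eq:absorb}.
So $K=K'$, a contradiction.
For the second item, we first treat a special case.

\begin{myclaim}\label{claim:contract}
If distinct members of a tame family $\cK$ with equal values are always disjoint, then $|\cK|\leq|T|-1$.
\end{myclaim}

We use induction on $|\cK|$, the case of an empty family being trivial.
Let $K_0\in\cK$ minimize $|f(K_0)|$.
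As $K_0$ is composite, $|K_0|\geq 2$.
Replace all of $K_0$ in $T$ by one new element $z_0$, with $N^+(z_0)=f(K_0)$.
Map every other $K\in\cK$ to $(K\setminus K_0)\cup\{z_0\}$ if $K_0\subseteq K$, and to $K\setminus K_0$ otherwise.

Consider such a $K$ that meets $K_0$.
Then $f(K)\neq f(K_0)$, and so $f(K)\not\subseteq f(K_0)$ by minimality.
By tameness, either $K_0\subseteq K$, or $f(K_0)\subseteq N^+(d)$ for some $d\in K$.
In the latter case $d\notin K_0$, because $K_0$ is composite.
In both cases, the image of $K$ has the same value as $K$, and it is composite.

The map preserves inclusions, and it sends disjoint sets to disjoint sets.
In particular, distinct members with equal values have disjoint images.
Finally, an element $d$ with $f(K)\subseteq N^+(d)$ for some $K\in\cK$ is never in $K_0$, since $|f(K)|\geq|f(K_0)|$.
So the images form a tame family of $|\cK|-1$ sets that satisfies the hypothesis of the claim, on a ground set with at most $|T|-1$ elements.
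The claim follows. $\diamond$

\smallskip
By the first item, the values that occur with a given leader form a chain.
For each leader, discard the pair with the largest value.
This discards at most $|T|$ pairs.
Choose one representative set for each remaining pair.
Suppose that two representatives $K_1$ and $K_2$ intersect and have the same value $F$.
Some $K'\in\cK$ has leader $\ell(K_1)$ and a value that strictly contains $F$.
Since $|F|>|N^+(\ell(K_1))|$, we get $K_1\subseteq K'$ from~\eqref{eq:absorb}.
Then $K_2$ meets $K'$, and~\eqref{eq:absorb} also gives $K_2\subseteq K'$.
So $\ell(K_2)$ does not come after $\ell(K_1)$.
By symmetry the two leaders are equal, and thus $K_1$ and $K_2$ represent the same pair.
Hence Claim~\ref{claim:contract} applies to the representatives.
\end{proof}

\section{A framework for computing values}\label{sec:framework}

Throughout this section, $i\geq 2$ is fixed, $G$ is $(i-1)$-clean, and $\nu=n_{i-2}+n_{i-1}+n_i+n_{i+1}$.
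For each $a\in L_{i-1}$, we are given one cover at $a$, through its list of value nodes, along with its clusters.
These lists use at most $3n_{i-1}$ distinct value nodes in total.
So the relevant part of $\Gamma_i$ has $\Oh(\nu)$ nodes, and the sizes of all the given clusters add up to $\Oh(\nu^2)$.

There may be $\Theta(\nu^2)$ clusters, and we cannot afford to evaluate $f$ on each of them.
In Sec.~\ref{sec:guess}, we compute candidate values that are correct whenever $G$ is $i$-clean.
In Sec.~\ref{sec:certify}, we check them without making this assumption.

\subsection{Candidate values}\label{sec:guess}

\begin{lemma}\label{lem:guess}
There is a procedure that runs in $\Oh(\nu^{\omega+\epsilon})$ time, and that either aborts or assigns to each given cluster $X$ a set $F(X)\subseteq L_{i+1}$, using at most $3n_i$ distinct sets.
If $G$ is $i$-clean, then it does not abort, and $F(X)=f(X)$ for every $X$.
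\end{lemma}
\begin{proof}
We use the terminology of Sec.~\ref{sec:count} with $T=L_i$, and we apply it to a cluster $X$ by means of the set $X\cap L_i$.

\smallskip
\noindent
{\bf Algorithm.}
\begin{enumerate}
\item Compute all inclusions between the sets $N^+(z)$, for $z\in L_i$.
For each cluster $X$, find its leader $\ell$, and test whether $N^+(z)\subseteq N^+(\ell)$ for every $z\in X\cap L_i$.
If so, then set $F(X)=N^+(\ell)$.
The other clusters are the composite ones.
\item For each $z\in L_i$, list the composite clusters with leader $z$ by nondecreasing $|X\cap L_i|$.
\emph{Evaluate} the first and the last cluster of each list, that is, set $F(X)=f(X)$.
\item A \emph{gap} is a maximal nonempty run of unevaluated clusters in a list.
It is \emph{open} if the two evaluated clusters next to it have different values.
While there is an open gap, abort if there are more than $2n_i$ of them, and otherwise evaluate the middle cluster of every open gap.
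\item Assign to the clusters of each remaining gap the common value of the two clusters next to it.
Abort if more than $3n_i$ distinct sets have been assigned overall.
\end{enumerate}

\noindent
{\bf Correctness.}
Let $G$ be $i$-clean.
By the second item of Lemma~\ref{lem:cluster}, the sets $X\cap L_i$ of the composite clusters form a tame family.
By Lemma~\ref{lem:count}, the values are nondecreasing for inclusion along each list, and there are at most $2n_i$ pairs made of a leader and a value.
So there are never more than $2n_i$ open gaps, and all the clusters of a gap that is not open receive their true value.
The clusters that are not composite account for at most $n_i$ further values.

\smallskip
\noindent
{\bf Complexity.}
Step~1 takes one matrix product and $\Oh(\nu^2)$ table lookups.
Each list has at most one cluster for each $a\in L_{i-1}$.
So Step~3 has $\Oh(\log\nu)$ rounds.
In Step~2, and in each round, at most $2n_i$ clusters are evaluated.
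This takes one Boolean product with the adjacency matrix between $L_i$ and $L_{i+1}$.
Only $\Oh(\nu\log\nu)$ sets are ever written down, and each cluster stores a pointer to one of them.
Duplicates are removed by sorting.
\end{proof}

\subsection{Certification}\label{sec:certify}

The proof of the next lemma tests many equalities at once by summing squared differences.
This device is borrowed from string matching with wildcards; see~\cite{ClC07}.

\begin{lemma}\label{lem:certify}
Let a set $F(X)\subseteq L_{i+1}$ be assigned to each given cluster $X$, using $\Oh(\nu)$ distinct sets.
In $\Oh(\nu^{\omega+\epsilon})$ time, we can decide whether both of the following hold for all of these clusters:
\begin{itemize}
\item[{\tt(i)}] $f(X)\subseteq F(X)$;
\item[{\tt(ii)}] $F(X)\subseteq N^+(s)$ for every $s\in L_i\setminus X$ that has a neighbour in $X$.
\end{itemize}
\end{lemma}
\begin{proof}
Compute all inclusions between the assigned sets and the sets $N^+(z)$, for $z\in L_i$.
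Then {\tt(i)} is checked with $\Oh(\nu^2)$ table lookups.
From now on, we assume that it holds.

Number all these sets with integers in $\Oh(\nu)$, so that two sets get the same number if and only if they are equal.
Let $\iota(F)$ be the number of an assigned set $F$, and let $\iota(s)$ be the number of $N^+(s)$.
For a node $b$ of $\Gamma_i$, let $T_b$ be its set of neighbours in $L_i$.
For $a\in L_{i-1}$, a node $b$ and an assigned set $F$, define
\[
\sigma(a,b,F)=\sum_{s\in T_b\cap N^+(a)}(\iota(s)-\iota(F))^2,
\qquad
\tau(b,F)=\sum_{s\in T_b,\ F\subseteq N^+(s)}(\iota(s)-\iota(F))^2 .
\]

\begin{myclaim}\label{claim:identity}
Let $X$ be a cluster of the cover at $a$, let $b\in X$, and let $F=F(X)$.
Then $\sigma(a,b,F)=\tau(b,F)$ if and only if $F\subseteq N^+(s)$ for every $s\in T_b\setminus X$.
\end{myclaim}

Indeed, $T_b\setminus X=T_b\cap N^+(a)$.
A vertex $s$ that contributes a nonzero term to $\tau(b,F)$ satisfies $F\subsetneq N^+(s)$.
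By {\tt(i)} it is not in $X$, and so it contributes the same term to $\sigma(a,b,F)$.
Therefore, $\sigma(a,b,F)-\tau(b,F)$ is the sum of $(\iota(s)-\iota(F))^2$ over all $s\in T_b\setminus X$ with $F\not\subseteq N^+(s)$.
Each of these terms is positive. $\diamond$

\smallskip
One integer matrix product gives $\tau(b,F)$ for all $b$ and $F$.
Three more products give
\[
M_k(a,b)=\sum_{s\in T_b\cap N^+(a)}\iota(s)^k,\qquad k=0,1,2,
\]
for all $a$ and $b$.
Then $\sigma(a,b,F)=M_2(a,b)-2\iota(F)M_1(a,b)+\iota(F)^2M_0(a,b)$ is available in constant time.
For each $a$, a node $b$ belongs to at most one cluster.
So {\tt(ii)} amounts to $\Oh(\nu^2)$ instances of the identity in Claim~\ref{claim:identity}.
\end{proof}

\begin{corollary}\label{cor:level}
Suppose that, for each $a\in L_{i-1}$, the given cover $(\cS,\cA)$ at $a$ has $\cS$ equal to the set of all $i$-probes that end at $a$.
Then we can decide whether $G$ is $i$-clean in $\Oh(\nu^{\omega+\epsilon})$ time.
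If it is, then we also obtain the values of all the given clusters, and at most $3n_i$ of these are distinct.
\end{corollary}
\begin{proof}
Run the procedures of Lemmas~\ref{lem:guess} and~\ref{lem:certify}.
Accept if the former does not abort and the latter confirms {\tt(i)} and {\tt(ii)}.

If $G$ is $i$-clean, then $F(X)=f(X)$ for every $X$.
So {\tt(i)} is trivial, and {\tt(ii)} is the first item of Lemma~\ref{lem:cluster}.
Conversely, suppose that we accept.
Let $K$ be an $i$-cell, of a probe that ends at $a$, and let $s\in N(K)\cap L_i$.
By Lemma~\ref{lem:cell-cluster}, some cluster $X$ of the cover at $a$ contains $K\cap L_i$, and $s$ has a neighbour in $X$.
We have $s\notin X$, since $s\in N^+(a)$.
Hence $f(K)\subseteq f(X)\subseteq F(X)\subseteq N^+(s)$.
This is $(H_i)$, and so $G$ is $i$-clean by Lemma~\ref{lem:hub}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:alg}

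By Lemma~\ref{lem:straight}, we may assume that $G$ is straight.
Let $v\in L_D$.
We decide whether there is a trail in Sec.~\ref{sec:decide}, and we construct one in Sec.~\ref{sec:find}.

\subsection{Decision algorithm}\label{sec:decide}

\begin{theorem}\label{thm:decide}
In deterministic $\Oh(n^{\omega+\epsilon})$ time, we can either assert that $G$ is $(D-1)$-clean, or compute the least $i$ such that $G$ is not $i$-clean.
\end{theorem}
\begin{proof}
We describe the algorithm first.

\smallskip
\noindent
{\bf Algorithm.}
For $i=2,\dots,D-1$, we compute the \emph{clusters of $a$}, for all $a\in L_{i-1}$, and their values.
\begin{enumerate}
\item For each $a\in L_{i-1}$, let $\cA(a)$ be the set of the values of all the clusters of the vertices $c\in N^-(a)$.
These were computed at the previous iteration.
If $i=2$, then $\cA(a)=\emptyset$.
\item The clusters of $a$ are the components of $\Gamma_i[(L_i\setminus N^+(a))\cup\cA(a)]$ that meet $L_i$.
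Compute them for all $a$ at once, by Lemma~\ref{lem:batch}.
\item Apply Corollary~\ref{cor:level}.
If $G$ is not $i$-clean, then output $i$ and halt.
\end{enumerate}
If the loop ends, then we assert that $G$ is $(D-1)$-clean.

\smallskip
\noindent
{\bf Correctness.}
For a vertex $a$, let $\cS(a)$ be the set of all the probes that end at $a$.
We prove by induction that, at the start of iteration $i$, the graph is $(i-1)$-clean, each pair $(\cS(a),\cA(a))$ with $a\in L_{i-1}$ is a cover, and at most $3n_{i-1}$ value nodes are used.
For $i=2$ this holds because there are no $1$-cells.

Let $i>2$.
The first and the last assertions follow from Corollary~\ref{cor:level} at the previous iteration.
Observe that $\cV(\cS(a))$ is the set of the values of all the cells of the probes in $\cS(c)$, for $c\in N^-(a)$.
By the third item of Lemma~\ref{lem:cluster}, the value of each cluster of such a vertex $c$ belongs to this set.
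By Lemma~\ref{lem:cell-cluster}, each member of this set is contained in the value of a cluster of some $c\in N^-(a)$.
So $(\cS(a),\cA(a))$ is a cover, and Corollary~\ref{cor:level} applies at iteration $i$.

\smallskip
\noindent
{\bf Complexity.}
Let $\nu_i=n_{i-2}+n_{i-1}+n_i+n_{i+1}$.
Step~1 is one Boolean product of matrices of dimension $\Oh(\nu_i)$.
Steps~2 and~3 take $\Oh(\nu_i^{\omega+\epsilon})$ time.
Since $\sum_i\nu_i\leq 4n$, the total is in $\Oh(n^{\omega+\epsilon})$.
\end{proof}

\subsection{Finding a trail}\label{sec:find}

Suppose that the algorithm of Theorem~\ref{thm:decide} outputs $i$.
We keep the clusters of all its iterations, and the values of all the iterations before the last one.
This takes $\Oh(n^2)$ space.
We first explain how to recover a probe from a value.

\begin{lemma}\label{lem:backtrack}
Let $2\leq k<i$, let $X$ be a cluster of a vertex $c\in L_{k-1}$, and let $z_1,z_2\in f(X)$.
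In $\Oh(n^2)$ time, we can compute a $k$-probe that ends at $c$ and has a cell $K$ with $\{z_1,z_2\}\subseteq f(K)\subseteq f(X)$.
\end{lemma}
\begin{proof}
Let $z\in X\cap L_k$ be adjacent to $z_1$.
For any probe that ends at $c$, the cell $K$ that contains $z$ satisfies $z_1\in f(K)\subseteq f(X)$, by Lemma~\ref{lem:cell-cluster}.
We need to ensure that $z_2\in f(K)$.
If $z$ is adjacent to $z_2$, then any probe will do.
Otherwise, a shortest path of $\Gamma_k[X]$ from $z$ to a neighbour of $z_2$ is a route $(x_0,\dots,x_r)$ to $z_2$.
Recall that $G$ is $k$-clean, and that level $k-1$ is nested by Lemma~\ref{lem:cluster}.

If $x_{r-1}\in L_k$, then again any probe will do, by Lemma~\ref{lem:route}.
Otherwise $x_{r-1}=f(X')$, for a cluster $X'$ of some $c'\in N^-(c)$.
We apply the lemma recursively to $X'$, $x_{r-2}$ and $x_r$, and we append $c$ to the resulting probe.
By Lemma~\ref{lem:route}, the vertices $z$ and $x_r$ are in a common cell of this new probe.

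Apart from the recursive call, the step for $k$ takes $\Oh(\nu_k^2)$ time.
An arbitrary probe is computed only once, at the bottom of the recursion.
So the total time is in $\Oh(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is $(D-1)$-clean, then it has no trail.
Otherwise, let $i$ be given by Theorem~\ref{thm:decide}.
It suffices to compute an $i$-detour, since it extends to a trail.
We proceed in three phases.
\begin{itemize}
\item We find a vertex $q\in L_{i+1}$ at which some $i$-detour ends.
For $Y\subseteq L_{i+1}$, the graph $G[L_{\leq i}\cup Y]$ has the same layers $L_0,\dots,L_i$ as $G$, and the same covers and clusters at iteration $i$.
Corollary~\ref{cor:level} does not require straightness.
Applied to this graph, it tells whether some $i$-detour ends in $Y$.
So we find $q$ by binary search, with $\Oh(\log n)$ applications.

\item By Lemma~\ref{lem:hub} applied to $G[L_{\leq i}\cup\{q\}]$, and by Lemma~\ref{lem:cell-cluster}, there exist a vertex $a\in L_{i-1}$, a cluster $X$ of $a$ with $q\in f(X)$, and a vertex $s\in N^+(a)$ that has a neighbour in $X$ and is nonadjacent to $q$.
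To find them, we form for each $a$ the union of its clusters that contain a neighbour of $q$.
One Boolean product gives the neighbours of all these unions in $\Gamma_i$, from which we read off suitable $a$, $s$ and $X$.

\item A shortest path of $\Gamma_i[X\cup\{s\}]$ from $s$ to a neighbour of $q$ is a route $(x_0,\dots,x_r)$ to $q$, and $x_r$ is nonadjacent to $a$.
If $x_{r-1}\in L_i$, then let $A$ be any probe that ends at $a$.
Otherwise, $x_{r-1}$ is the value of a cluster of some $c\in N^-(a)$.
We apply Lemma~\ref{lem:backtrack} to this cluster, $x_{r-2}$ and $x_r$, and we obtain $A$ by appending $a$ to the output.
In both cases, the hypotheses of Lemma~\ref{lem:route} hold.
The vertex $s$ is in no cell of $A$, because it is adjacent to $a$.
So Lemma~\ref{lem:route} yields an $i$-detour.
\end{itemize}
Altogether, the algorithm computes matrix products whose total cost is that of polylogarithmically many products of $n\times n$ matrices, and it spends $\tilde{\Oh}(n^2)$ further time.
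Both time bounds follow.
\end{proof}

\section{Extension: holes of equal length}\label{sec:holes}

\begin{corollary}\label{cor:holes}
In deterministic $\Oh(mn^{\omega+\epsilon})$ time, we can either output two holes of $G$ with different lengths, or correctly report that all the holes of $G$ have the same length.
\end{corollary}
\begin{proof}
For an edge $xy$, let $G_{xy}$ be obtained from $G$ by deleting this edge and all the common neighbours of $x$ and $y$.
The holes through $xy$ are exactly the induced $xy$-paths of $G_{xy}$, closed by the edge $xy$.
If $x$ and $y$ are in a common component of $G_{xy}$, then compute a shortest $xy$-path in this component, and apply Theorem~\ref{thm:main} to it.
A trail gives two holes of different lengths.
If no edge gives a trail, then the holes through each edge have one length, which we have computed.
It remains to compare these lengths.
\end{proof}

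Compared with the earlier $\tilde{\Oh}(n^{2\omega+3})$ bound, one factor $n$ is saved merely by making one call for each edge.
The rest of the gain comes from Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:ccl}

We proved that an induced non-shortest path between two given vertices can be found in matrix multiplication time.
Together with the lower bound of~\cite{NTV26}, this settles the exponent of the problem under the triangle detection hypothesis.

Several questions remain.
Our bounds depend on $n$ only, and we do not know the best runtime on sparse graphs.
All the two-pairs of a graph can be listed in $\tilde{\Oh}(n^{\omega})$ time~\cite{NTV26}, whereas deciding for all pairs of vertices whether they are joined by a trail takes us $\Oh(n^{\omega+2+\epsilon})$ time.
The obstacle to sharing work, even among the pairs with a common end, is that the graph of Lemma~\ref{lem:straight} depends on both ends.
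Finally, values are only known to be nested up to the first detour.
It would be interesting to find a weaker form of nesting for graphs in which all induced $uv$-paths are almost shortest.

\end{document}
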